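\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\D{\Delta}
\def\n{\nabla}
\def\p{\partial}
\def\wra{\rightharpoonup}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Traveling waves for the Euler--Korteweg system]{Ground state traveling waves for the Euler--Korteweg system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct smooth, localized traveling waves without vacuum for the Euler--Korteweg system. For a class of capillarities more singular at vacuum than the quantum one, including $K(\rho)=\rho^{-\alpha}$ for all $\alpha>1$, there is a ground state at every subsonic speed and in every dimension $N\ge2$. For an arbitrary capillarity and a genuinely nonlinear pressure, there are traveling waves in $\R^3$ at all subsonic speeds close to that of sound. The waves are minimizers of the action under a Pohozaev constraint.
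\end{abstract}

\section{Introduction}

A compressible inviscid fluid with internal capillarity is described by the Euler--Korteweg system
\begin{equation}\label{EK}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_tu+u\cdot\n u+\n g(\rho)=\n\big(K(\rho)\D\rho+\frac12K'(\rho)|\n\rho|^2\big),
\end{cases}\qquad x\in\R^N.
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $K$ the capillarity, and $\rho g'(\rho)$ the derivative of the pressure. The system models liquid--vapor interfaces and quantum fluids (see \cite{BDDJ}). Its Cauchy problem is studied in \cite{BDD,AH}. Throughout the paper $N\geq2$ and
$$K,g\in C^\infty(0,\infty),\qquad K>0,\qquad g(1)=0,\qquad g'(1)=c_s^2>0,$$
so that $c_s>0$ is the speed of sound of the rest state $\rho=1$. We write $G(\rho)=\int_1^\rho g$.

We look for solutions that depend on $x-cte_1$ and have $u=\n\phi$. This leads to
\begin{equation}\label{TW}
\begin{cases}
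\dv\big(\rho(\n\phi-ce_1)\big)=0,\\
\frac12|\n\phi|^2-c\,\p_1\phi+g(\rho)=K(\rho)\D\rho+\frac12K'(\rho)|\n\rho|^2.
\end{cases}
\end{equation}
By a \emph{traveling wave} we mean a smooth solution of \eqref{TW} such that $\rho>0$, $\rho\not\equiv1$, $\rho-1\in H^1(\R^N)$, $\n\phi\in L^2(\R^N)$, and $\rho\to1$ at infinity. It is a \emph{ground state} if its action
$$I=\int_{\R^N}\frac12K(\rho)|\n\rho|^2+\frac12\rho|\n\phi|^2+G(\rho)-c(\rho-1)\p_1\phi$$
is the least among all traveling waves of speed $c$.

Waves depending on one variable solve an ODE and are well understood \cite{BDDJ,B}. In higher dimension, most of what is known concerns the quantum capillarity $K=1/(4\rho)$. In that case $\sqrt\rho\,e^{i\phi}$ solves a semilinear Schr\"odinger equation, and it is allowed to vanish. After the computations of Jones and Roberts \cite{JR}, Mari\c s \cite{M} obtained solutions at every subsonic speed for $N\ge3$. Chiron and Mari\c s \cite{CM} showed that for $N=2,3$ there are solutions without zeros near the speed of sound. For the planar Gross--Pitaevskii equation, almost every subsonic speed was reached in \cite{BR}, and every subsonic speed in \cite{GLQW}.

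For general $K$, the closest result is due to Audiard \cite{A}. By minimizing a modified energy at fixed momentum, he found waves of small energy when $N=2$; see \cite{V} for their transonic limit. For $N\ge3$ small irrotational data scatter \cite{AH}, so small energy solutions cannot be expected. As far as we know, outside the quantum case no localized traveling wave had been constructed for $N\ge3$, nor any of large amplitude for $N=2$. Our results address both questions.

\begin{theorem}\label{main1}
Let $N\ge2$ and assume that:
\begin{enumerate}
\item[(H1)] $g(\rho)>c_s^2/2$ for large $\rho$, and near $0$ the function $g$ is nonpositive and integrable;
\item[(H2)] $\rho K(\rho)$ is nonincreasing near $0$ and tends to $+\infty$ as $\rho\to0$;
\item[(H3)] $\rho|K'|\le CK$ and $|g|+\rho|g'|\le C\rho K$ near $0$.
\end{enumerate}
Then for every $c\in(0,c_s)$ there is a ground state of speed $c$.
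\end{theorem}

\begin{theorem}\label{main2}
Let $N=3$, let $K$ be arbitrary, and assume that $\Gamma:=3g'(1)+g''(1)\ne0$. Then there is $c_0<c_s$ such that a traveling wave of speed $c$ exists for every $c\in(c_0,c_s)$. These waves satisfy $\|\rho-1\|_\infty\to0$ as $c\to c_s$.
\end{theorem}

Some comments on the hypotheses may be useful. Theorem \ref{main1} covers $K=\rho^{-\alpha}$, $\alpha>1$, together with the polytropic laws $g=(\rho^{\gamma-1}-1)/(\gamma-1)$, $\gamma>1$, and the isothermal law $g=\log\rho$. The pressure need not be monotone. The essential assumption is (H2), and the quantum capillarity is its borderline case. There the known slow waves do vanish, along vortex rings \cite{BOS}. We make no claim about slow waves when $\rho K$ is bounded near $0$.

The condition $\Gamma\neq0$ is the genuine nonlinearity of the Euler equations. Theorem \ref{main2} applies to constant capillarity. It also applies to $K=\frac1{4\rho}+\kappa$, $\kappa>0$, which corresponds to the quasilinear equation $i\psi_t+\frac12\D\psi+\kappa\psi\D|\psi|^2=g(|\psi|^2)\psi$.

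The method comes from the work of Ruiz and Siciliano \cite{RS} on standing waves of a quasilinear Schr\"odinger equation. They minimize under the Pohozaev constraint generated by the curves $t\mapsto t\,v(\cdot/t)$, which gives coercivity where the Nehari constraint does not. We move the potential $\phi$ along these same curves and simply dilate the density. This has no counterpart for a wave function with vortices, whose phase cannot be multiplied by $t$. It splits the action into two homogeneous pieces, as for scalar field equations \cite{BL,BGK,BrL}.

The main difficulty is to exclude vacuum. We truncate the problem and bound the minimizers independently of the truncation, starting from the Pohozaev identities. We then view $(\rho,\phi-cx_1)$ as a harmonic map with potential into a surface with a cusp. The Bochner formula \cite{ES} and Schoen's small energy argument \cite{S} confine the low densities to a few balls. Inside them, a maximum principle in the spirit of \cite{HKW} keeps the map away from the cusp. A related phenomenon for the Weil--Petersson metric is studied in \cite{DM}.

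Section 2 sets up the constrained problem and states Theorems \ref{th:min} and \ref{th:bound}. In Section 3 we prove them and deduce Theorems \ref{main1} and \ref{main2}.

\section{Preliminaries and statement of the results}

We fix $c\in(0,c_s)$. Integrals are over $\R^N$ unless stated otherwise. Let $\Theta(\rho)=\int_1^\rho\sqrt K$ and let $a_0$ be the inverse function of $\Theta$. In the unknown $w=\Theta(\rho)$, system \eqref{TW} reads
\begin{equation}\label{S}
\begin{cases}
\dv\big(\rho(\n\phi-ce_1)\big)=0,\\
\D w=a'(w)\big(\frac12|\n\phi|^2-c\,\p_1\phi+g(\rho)\big),
\end{cases}\qquad\rho=a(w),
\end{equation}
with $a=a_0$. We study \eqref{S} when $a$ is a \emph{truncation}. By this we mean a smooth nondecreasing function $a:\R\to(0,\infty)$ that equals $a_0$ near $0$ and is constant near $-\infty$ and near $+\infty$.

Let $X$ be the space of pairs $(w,\phi)$ with $w\in H^1(\R^N)$, $\phi\in H^1_{loc}(\R^N)$ and $\n\phi\in L^2(\R^N)$. Set
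$$\ell(w,\xi)=c(a(w)-1)\xi_1-\tfrac12a(w)|\xi|^2-G(a(w)),$$
$$T(w)=\frac12\int|\n w|^2,\qquad W(w,\phi)=\int\ell(w,\n\phi),\qquad I=T-W.$$
These integrals are finite, since $|a(w)-1|\le C|w|$ and $|G(a(w))|\le Cw^2$. They are $C^1$ along any finite family of directions in $C_c^\infty\times C_c^\infty$. The weak solutions of \eqref{S} are the points of $X$ at which all these derivatives of $I$ vanish.

\begin{lemma}\label{lem:reg}
If $(w,\phi)\in X$ is a weak solution of \eqref{S}, then $w$ and $\n\phi$ are smooth, have bounded derivatives, and vanish at infinity. Moreover,
\begin{gather}
\int\rho|\n\phi|^2=c\int(\rho-1)\p_1\phi,\label{neh}\\
I(w,\phi)=\frac2N\,T(w)=\int(\p_2w)^2+\rho(\p_2\phi)^2.\label{poh}
\end{gather}
\end{lemma}

\begin{proof}
The function $\Phi=\phi-cx_1$ solves the uniformly elliptic equation $\dv(\rho\n\Phi)=0$. By the De Giorgi and Caccioppoli estimates \cite{GT}, there is $\gamma>0$ with $\int_{B_r(x)}|\n\Phi|^2\le Cr^{N-2+2\gamma}$ for all $x$ and $r\le1$. Since $|\D w|\le C(1+|\n\Phi|^2)$, the same bound holds for $\int_{B_r(x)}|\D w|$. Estimating the Newtonian potential, we find that $w$ is bounded and uniformly H\"older continuous. Schauder estimates give the same for $\n\Phi$, and then for all derivatives. Decay follows because $w,\n\phi\in L^2$.

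The field $j=\rho\n\phi-c(\rho-1)e_1$ is in $L^2$ and divergence free. Hence $\int j\cdot\n\phi=0$, which is \eqref{neh}. By \eqref{S}, the integrable tensor
\begin{equation}\label{Sigma}
\Sigma_{ik}=\p_iw\,\p_kw+\p_i\phi\,j_k-\big(\tfrac12|\n w|^2-\ell(w,\n\phi)\big)\delta_{ik}
\end{equation}
satisfies $\sum_k\p_k\Sigma_{ik}=0$. Testing with $x_k$ times a cut-off gives $\int\Sigma_{ik}=0$. The trace and the entry $\Sigma_{22}$ yield \eqref{poh}.
\end{proof}

For $t>0$ define $(w,\phi)_t=\big(w(\cdot/t),\,t\phi(\cdot/t)\big)$. The velocity is only dilated along this curve, so
\begin{equation}\label{fiber}
I\big((w,\phi)_t\big)=t^{N-2}T(w)-t^NW(w,\phi).
\end{equation}
Asking the derivative to vanish at $t=1$ leads to the constraint
$$M=\{(w,\phi)\in X:\ w\ne0,\ (N-2)T(w)=NW(w,\phi)\}.$$
On $M$ we have $I=\frac2NT$. By \eqref{poh}, every solution with $w\ne0$ lies in $M$.

\begin{theorem}\label{th:min}
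Let $a$ be a truncation for which $W$ is positive somewhere in $X$. Then $m=\inf_MI$ is positive, and it is attained at a solution of \eqref{S}.
\end{theorem}

For Theorem \ref{main1} we use a specific family of truncations. Fix $\rho_1>1$ with $g>c_s^2/2$ on $[\rho_1,\infty)$, and let $w_1=\Theta(\rho_1)$. Fix a smooth convex function $\beta$ with $\beta(s)=2$ for $s\le1$ and $\beta(s)=s$ for $s\ge3$. For small $\delta>0$ define
$$a_\delta(w)=\Big(\delta\,\beta\big(\sqrt{a_0(w)}/\delta\big)\Big)^2\quad\text{if }\Theta(\delta^2)\le w\le w_1,$$
and $a_\delta(w)=4\delta^2$ if $w\le\Theta(\delta^2)$. For $w\ge w_1$ we use a smooth, nondecreasing, eventually constant extension that does not depend on $\delta$. Thus $a_\delta=a_0$ on $[\Theta(9\delta^2),w_1]$. We write $m_\delta$ for the corresponding infimum.

\begin{theorem}\label{th:bound}
Assume (H1)--(H3). There are $\delta_0,r_*>0$ with the following property. For $\delta\le\delta_0$, Theorem \ref{th:min} applies to $a_\delta$, and every solution attaining $m_\delta$ satisfies $w\le w_1$ and $a_\delta(w)\ge r_*$.
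\end{theorem}

\section{Proof of the main results}

We begin with two lemmas, under the hypotheses of Theorem \ref{th:min}. The first one provides the coercivity.

\begin{lemma}\label{lem:coer}
Let $q=2+4/N$. There are $\sigma,C,C'>0$ such that, on $X$,
\begin{equation}\label{coer}
W(w,\phi)+\sigma\int(w^2+|\n\phi|^2)\le C\int|w|^q\le C'\|w\|_2^{4/N}\,T(w).
\end{equation}
\end{lemma}

\begin{proof}
Since $c<c_s$, the quadratic form $cs\xi_1-\frac12|\xi|^2-\frac12c_s^2s^2$ in $(s,\xi)$ is negative definite. As $a'(0)>0$, there are $\e,\sigma>0$ with $\ell(w,\xi)\le-\sigma(w^2+|\xi|^2)$ for $|w|\le\e$. For $|w|>\e$ we have $\ell(w,\xi)\le C-\frac14(\inf a)|\xi|^2$. After decreasing $\sigma$, we get $\ell(w,\xi)+\sigma(w^2+|\xi|^2)\le C|w|^q$ for all $(w,\xi)$. The second inequality is that of Gagliardo and Nirenberg.
\end{proof}

\begin{lemma}\label{lem:ineq}
The set $M$ is not empty and $m>0$. Let $T_*=Nm/2$.
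\begin{enumerate}
\item[(a)] If $N\ge3$, then $W\le\Psi(T)$ on $X$, where $\Psi(s)=\frac{N-2}N\,T_*\,(s/T_*)^{N/(N-2)}$.
\item[(b)] If $N=2$, $w\ne0$ and $W(w,\phi)\ge0$, then $T(w)\ge m$. The inequality is strict if $W(w,\phi)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $W(0,\phi)\le0$. Let $N\ge3$. By \eqref{coer} and Young's inequality,
\begin{equation}\label{coer2}
W(w,\phi)+\frac\sigma2\int(w^2+|\n\phi|^2)\le C\,T(w)^{N/(N-2)}.
\end{equation}
Hence $T$ is bounded away from zero on $M$. If $W(w,\phi)>0$, the function \eqref{fiber} has a unique maximum, at $t^2=(N-2)T/(NW)$, and for this $t$ we have $(w,\phi)_t\in M$. Therefore $t^{N-2}T\ge T_*$, which is (a).

Let $N=2$. Then $W=0$ on $M$, and \eqref{coer} gives $T\ge\sigma/C'$ there. If $w\neq0$, \eqref{coer} also shows that $W(sw,s\phi)<0$ for small $s>0$. So if $W(w,\phi)>0$, then $(sw,s\phi)\in M$ for some $s\in(0,1)$, and $m\le s^2T(w)$.
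\end{proof}

\subsection{Proof of Theorem \ref{th:min}}
Let $(w_n,\phi_n)\in M$ be a minimizing sequence, so that $T(w_n)\to T_*$. If $N=2$, both $M$ and $T$ are invariant along the curves $(w,\phi)_t$, and we arrange that $\|w_n\|_2=1$.

\medskip\noindent{\bf Step 1:} a nonzero weak limit.

By \eqref{coer} and \eqref{coer2}, $w_n$ is bounded in $H^1$ and $\n\phi_n$ is bounded in $L^2$. By \eqref{coer}, $\|w_n\|_q$ stays away from zero. We apply the lemma of Lions \cite[Lemma I.1]{L}: a bounded sequence in $H^1$ that does not tend to zero in $L^q$ has, after translations, a subsequence with a nonzero weak limit. Adding constants to $\phi_n$, we may thus assume that
$$w_n\wra w\ne0\ \text{ in }H^1,\qquad\n\phi_n\wra\n\phi\ \text{ in }L^2,$$
and that $(w_n,\phi_n)\to(w,\phi)$ in $L^2_{loc}$ and almost everywhere.

\medskip\noindent{\bf Step 2:} splitting.

Let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty(B_2;[0,1])$ equals $1$ on $B_1$. Let $\bar\phi_R$ be the mean of $\phi$ on $A_R=B_{4R}\setminus B_R$, and set
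$$\tilde w_n=(1-\chi_R)w_n,\qquad\tilde\phi_n=(1-\chi_{2R})(\phi_n-\bar\phi_R).$$
Here $o(1)$ denotes terms that vanish when first $n\to\infty$ and then $R\to\infty$. We claim that
\begin{equation}\label{split}
\begin{aligned}
T(\tilde w_n)&\le T_*-T(w)+o(1),\\
W(w_n,\phi_n)&\le W(w,\phi)+W(\tilde w_n,\tilde\phi_n)+o(1).
\end{aligned}
\end{equation}
By local strong convergence and the Poincar\'e inequality,
$$\|w_n\|_{L^2(A_R)}+R^{-1}\|\phi_n-\bar\phi_R\|_{L^2(A_R)}=o(1).$$
So, up to $o(1)$ in $L^2$, we have $\n\tilde w_n=(1-\chi_R)\n w_n$ and $\n\tilde\phi_n=(1-\chi_{2R})\n\phi_n$. The first line of \eqref{split} follows by lower semicontinuity on $B_R$.

For the second line we compare $\ell(w_n,\n\phi_n)$ with $\ell(\tilde w_n,\n\tilde\phi_n)$. They agree outside $B_{4R}$. On $B_R$ the second one is zero. Since $\sqrt{a(w_n)}\n\phi_n\wra\sqrt{a(w)}\n\phi$, the integral of the first one on $B_R$ is at most $W(w,\phi)+o(1)$. On $A_R$, only the terms $-\frac12a|\xi|^2$ contribute more than $o(1)$. These satisfy the required inequality, because $\tilde w_n=w_n$ on the support of $\tilde\phi_n$. This proves \eqref{split}.

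\medskip\noindent{\bf Step 3:} conclusion for $N\ge3$.

We have $W(w_n,\phi_n)\to\Psi(T_*)$. By \eqref{split} and Lemma \ref{lem:ineq},
$$\Psi(T_*)\le W(w,\phi)+\Psi(T_*-T(w))\le\Psi(T(w))+\Psi(T_*-T(w)).$$
Since $\Psi$ is strictly superadditive and $T(w)>0$, we get $T(w)=T_*$ and $W(w,\phi)=\Psi(T_*)$. So $(w,\phi)\in M$ is a minimizer. It also maximizes $W-\Psi(T)$ over all of $X$. As $\Psi'(T_*)=1$, the derivatives of $W-T$ along test functions vanish at $(w,\phi)$. Hence it is a solution.

\medskip\noindent{\bf Step 4:} conclusion for $N=2$.

By \eqref{split}, $T(\tilde w_n)<m$ for $R$ and $n$ large, so $W(\tilde w_n,\tilde\phi_n)\le0$ by Lemma \ref{lem:ineq}. Then $W(w,\phi)\ge0$, while $T(w)\le m$. The same lemma gives $T(w)=m$ and $W(w,\phi)=0$. It also shows that $\phi$ maximizes $W(w,\cdot)$, so the first equation in \eqref{S} holds.

We claim that $d=\frac12\int\rho(\p_2\phi)^2$ is positive. Otherwise $\n\phi\in L^2$ is independent of $x_2$, hence zero. Then $\p_1\rho=0$, so $\rho\equiv1$ and $w=0$, which is false.

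Given $v,\psi\in C_c^\infty$, consider the pairs $(w+\tau v,\phi+\tau\psi)(x_1,x_2/s)$. On this family $T$ and $W$ are $C^1$ functions of $(\tau,s)$ near $(0,1)$, and $W=d(s-1/s)$ when $\tau=0$. Thus $\p_sW=2d>0$ at $(0,1)$. By the implicit function theorem and minimality,
$$\p_\tau T=\mu\,\p_\tau W\quad\text{at }(0,1),\qquad\mu=\frac{\p_sT(0,1)}{2d},$$
and $\mu$ does not depend on $(v,\psi)$. For $\tau=0$ and $s>1$ we have $W>0$, hence $T>m$; so $\mu\ge0$. Also $\mu\ne0$, because $w$ is not harmonic. Thus $(w,\phi)$ is a critical point of $T-\mu W$. By \eqref{fiber}, $(w,\phi)_{\sqrt\mu}$ is a solution of \eqref{S}, and it still attains $m$. \qed

\subsection{Proof of Theorem \ref{th:bound}}
In this proof $\delta$ is small and all constants are independent of $\delta$. We write $a=a_\delta$ and
$$\Phi=\phi-cx_1,\qquad f=\sqrt a,\qquad U=G(a)-\tfrac{c^2}2a.$$
With this notation \eqref{S} becomes
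\begin{equation}\label{HM}
\dv\big(f(w)^2\n\Phi\big)=0,\qquad\D w=f(w)f'(w)|\n\Phi|^2+U'(w).
\end{equation}

\medskip\noindent{\bf Step 1:} on $(-\infty,w_1]$ we have
\begin{equation}\label{coef}
0\le f'\le C,\qquad f''\ge-Cf,\qquad|U|+|U''|+|U'f'/f|\le C.
\end{equation}

The bound on $U$ follows from (H1). Fix $\bar r<1$ such that the conditions in (H2) and (H3) hold on $(0,\bar r]$, and let $9\delta^2\le\bar r$. For $w\le\Theta(\delta^2)$ all derivatives vanish. On $[\Theta(\bar r),w_1]$ nothing depends on $\delta$. In the remaining range put $r=a_0(w)$ and $f_0=\sqrt{a_0}$. Then
\begin{equation}\label{f0}
0\le f'\le f_0'=\frac1{2\sqrt{rK(r)}},\qquad f_0''=-f_0\,\frac{(rK(r))'}{4r^2K(r)^2}\ge0.
\end{equation}
So $f=\delta\beta(f_0/\delta)$ is convex there. Moreover $f_0\le f\le3f_0$ and $f\delta^{-1}\beta''(f_0/\delta)\le C$. By (H3) and (H2),
$$f'^2+|ff''|\le\frac C{rK(r)}\le\frac C{aK(a)}.$$
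The remaining bounds now follow from (H3) and the formulas
$$\frac{U'f'}f=2f'^2\big(g(a)-\tfrac{c^2}2\big),\qquad U''=4f'^2a\,g'(a)+2(f'^2+ff'')\big(g(a)-\tfrac{c^2}2\big).$$

\medskip\noindent{\bf Step 2:} $m_\delta\le C$, and minimizing solutions satisfy $w\le w_1$.

At a given density $\rho$, the maximum of $\ell$ over $\xi$ is $\frac{c^2(\rho-1)^2}{2\rho}-G(\rho)$, attained at $\xi=c(1-1/\rho)e_1$. By (H1), this maximum is positive for some small $\bar\rho$. Take a smooth $\rho^0:\R\to[\bar\rho,1]$, equal to $1$ outside a bounded interval $J$. Let it equal $\bar\rho$ on a subinterval so long that the integral of this maximum along $\rho^0$ is positive.

Choose $\phi^0\in C_c^\infty(\R)$ with $(\phi^0)'=c(1-1/\rho^0)$ on $J$, and with $\int_{\R\setminus J}|(\phi^0)'|^2$ as small as we wish. Then the one-dimensional integral of $\ell$ is positive. Multiply $\rho^0(x_1)-1$ and $\phi^0(x_1)$ by a cut-off in $x'=(x_2,\dots,x_N)$ that has bounded gradient, equals $1$ for $|x'|\le R$ and vanishes for $|x'|\ge R+1$. The resulting pair has $W=\kappa R^{N-1}+O(R^{N-2})$ with $\kappa>0$. Fix $R$ so that $W>0$. This pair has the same $T$ and $W$ for all $\delta$ with $9\delta^2\le\bar\rho$. So Theorem \ref{th:min} applies, and $m_\delta\le C$ by Lemma \ref{lem:ineq}.

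From now on $(w,\phi)$ is a solution attaining $m_\delta$, and $\rho=a(w)$. The open set $\{w>w_1\}$ is bounded, and $\D w\ge0$ there by \eqref{HM} and the choice of $\rho_1$. Hence it is empty. In particular \eqref{coef} applies, and $|\n\rho|\le C|\n w|$. By \eqref{poh},
\begin{equation}\label{TWb}
T(w)+|W(w,\phi)|+\int\rho(\p_2\phi)^2\le C.
\end{equation}

\medskip\noindent{\bf Step 3:} the energy is bounded:
\begin{equation}\label{energy}
\int|\n w|^2+\rho|\n\phi|^2+(\rho-1)^2\le C.
\end{equation}

For small $\e>0$, let $0\le\zeta\le1$ be a smooth function of $\rho$, equal to $1$ for $|\rho-1|\le\e$ and to $0$ for $|\rho-1|\ge2\e$. Put
$$D=\int\rho|\n\phi|^2,\qquad Y^2=\int\zeta(\rho)^2(\rho-1)^2,\qquad V=\big|\{|\rho-1|>\e\}\big|.$$
By \eqref{neh}, $D=2W+2\int G(\rho)$. Since $G$ is bounded on $(0,\rho_1]$,
$$D\le(c_s^2+C\e)Y^2+C(1+V).$$
On the support of $\zeta(\rho)$ we have $a'(w)=K(\rho)^{-1/2}$. We multiply the second equation in \eqref{S} by $\zeta(\rho)^2(\rho-1)\sqrt{K(\rho)}$ and integrate. The term with $\D w$ is bounded by $C_\e T(w)$. Therefore
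$$(c_s^2-C\e)Y^2\le(c+C\e)\,Y\sqrt D+C\e D+C_\e.$$
Because $c<c_s$, we can fix $\e$ so small that these two inequalities imply $Y^2\le C(1+V)$. Hence
\begin{equation}\label{DV}
D+\int(\rho-1)^2\le C(1+V).
\end{equation}
If $N\ge3$, then $V\le C$ by \eqref{TWb} and the Sobolev inequality, and \eqref{energy} follows.

Let $N=2$, and suppose that $V=\lambda_n^2\to\infty$ along a sequence of minimizing solutions. Denote by $\rho_n(x)$ and $u_n(x)$ the values of $\rho$ and $\n\phi$ at the point $\lambda_nx$. By \eqref{TWb} and \eqref{DV},
$$\|\rho_n-1\|_{H^1}+\|\sqrt{\rho_n}\,u_n\|_2\le C,\qquad\|\sqrt{\rho_n}\,u_{n,2}\|_2\to0.$$
Also $|\{|\rho_n-1|>\e\}|=1$. By the lemma of Lions, after translations and along a subsequence, $\rho_n\to\hat\rho$ almost everywhere, with $0\ne\hat\rho-1\in H^1$. We pass to the limit in three equations.

The fields $\rho_nu_n-c(\rho_n-1)e_1$ are divergence free and bounded in $L^2$, and their second components tend to zero. Any weak limit of the first components is then an $L^2$ function independent of $x_1$, so it is zero. Thus
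\begin{equation}\label{lim1}
\rho_nu_{n,1}\wra c(\hat\rho-1)\quad\text{in }L^2.
\end{equation}

Next we use $\p_1\Sigma_{11}+\p_2\Sigma_{12}=0$. By \eqref{Sigma}, up to errors tending to zero in $L^1$, the rescaled $\Sigma_{12}$ is zero and the rescaled $\Sigma_{11}$ is $\frac12\rho_n|u_n|^2-G(\rho_n)$. The latter is bounded in $L^1$. Any of its weak limits is a finite measure invariant under translations in $x_1$, so it is zero. Thus
\begin{equation}\label{lim2}
\frac12\int\eta\,\rho_n|u_n|^2\to\int\eta\,G(\hat\rho)\qquad\text{for all }\eta\in C_c^\infty.
\end{equation}

Finally, let $\eta\ge0$ and test the rescaled equation for $w$ with $\eta\,\zeta(\rho_n)\rho_n\sqrt{K(\rho_n)}$. The Laplacian contributes $O(\lambda_n^{-2})$. By \eqref{lim1},
$$\frac12\int\eta\,\zeta(\rho_n)\rho_n|u_n|^2\to\int\eta\,\zeta(\hat\rho)\big(c^2(\hat\rho-1)-\hat\rho\,g(\hat\rho)\big).$$
Comparing with \eqref{lim2}, we obtain
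$$0\le c^2(\hat\rho-1)-\hat\rho\,g(\hat\rho)\le G(\hat\rho)\qquad\text{a.e. in }\{|\hat\rho-1|\le\e\}.$$
The middle term is $(c^2-c_s^2)(\hat\rho-1)+O((\hat\rho-1)^2)$, whereas $G(\hat\rho)=O((\hat\rho-1)^2)$. So, for some $\e'>0$, the set $\{0<|\hat\rho-1|<\e'\}$ is negligible. Then $\min\{|\hat\rho-1|,\e'\}\in H^1$ has zero gradient, and $\hat\rho\equiv1$. This contradiction proves that $V\le C$, and \eqref{energy} holds for $N=2$ as well.

\medskip\noindent{\bf Step 4:} there are $r_0,\e_0>0$ such that, if
\begin{equation}\label{good}
\int_{B_{2r_0}(x_0)}|\n w|^2+\rho|\n\phi|^2+(\rho-1)^2\le\e_0,
\end{equation}
then $\rho(x_0)\ge1/2$ and $|\n\Phi(x_0)|\le C$.

Let $e=|\n w|^2+f^2|\n\Phi|^2$. System \eqref{HM} says that the map $F=(w,\Phi)$, with values in the surface with metric $dw^2+f(w)^2d\Phi^2$, has tension field $\operatorname{grad}U$. The Gauss curvature of this surface is $-f''/f$. The Bochner formula \cite{ES} therefore reads
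\begin{multline*}
\tfrac12\D e=|\n dF|^2+U''|\n w|^2+\frac{U'f'}f\,f^2|\n\Phi|^2\\
+2ff''\big(|\n w|^2|\n\Phi|^2-(\n w\cdot\n\Phi)^2\big).
\end{multline*}
By \eqref{coef},
\begin{equation}\label{boch}
\D e\ge-C(e+e^2).
\end{equation}
The tensor $\n w\otimes\n w+f^2\n\Phi\otimes\n\Phi-(\frac e2+U)\mathrm{Id}$ is divergence free. We test it with $x-y$ on $B_r(y)$ and use $|U|\le C$. This gives $r\int_{\p B_r(y)}e-(N-2)\int_{B_r(y)}e\ge-Cr^N$, that is,
$$\frac d{dr}\Big(r^{2-N}\int_{B_r(y)}e\Big)\ge-Cr.$$
Hence, if $r_0\le1$ and \eqref{good} holds,
\begin{equation}\label{mon}
r^{2-N}\int_{B_r(y)}e\le\nu:=C(r_0^{2-N}\e_0+r_0^2)\qquad\text{for }y\in B_{r_0}(x_0),\ r\le r_0.
\end{equation}

We now argue as in \cite{S}. Let $y$ maximize $(r_0-|y-x_0|)^2e(y)$ over $\overline B_{r_0}(x_0)$, and suppose that this maximum exceeds $4$. Put $s=e(y)^{-1/2}$, so that $s<\frac12(r_0-|y-x_0|)$. On $B_s(y)$ we have $e\le4s^{-2}$, and hence $\D e\ge-Cs^{-4}$ by \eqref{boch}. The mean value inequality on $B_{\theta s}(y)$, $0<\theta<1$, and \eqref{mon} give
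$$s^{-2}=e(y)\le C\nu(\theta s)^{-2}+C\theta^2s^{-2}.$$
This is impossible if we fix first $\theta$, then $r_0$, and then $\e_0$ small enough.

So $e\le16/r_0^2$ in $B_{r_0/2}(x_0)$, and in particular $|\n\rho|\le C$ there. After decreasing $\e_0$, this bound and \eqref{good} force $\rho(x_0)\ge1/2$. The bound on $\n\Phi(x_0)$ follows from the bound on $e$.

\medskip\noindent{\bf Step 5:} the density is bounded below.

Call $x_0$ \emph{bad} if \eqref{good} fails. By \eqref{energy}, a maximal disjoint family of balls $B_{2r_0}(x_i)$ with bad centers has at most $C$ members. The balls $B_{4r_0}(x_i)$ cover all bad points. Whenever two of them have intersecting closures, we replace them by one ball that contains both and whose radius is the sum of their radii. We end with open balls that have disjoint closures, have radii at most $C$, and contain all bad points. Outside these balls $\rho\ge1/2$.

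Let $B$ be one of them. By Step 4, $\rho\ge1/2$ and $|\n\Phi|\le C$ on $\p B$. We add a constant to $\Phi$ and apply the maximum principle to $\dv(\rho\n\Phi)=0$. This gives $|\Phi|\le A$ in $B$, with $A>0$ independent of $\delta$.

Set $L=A^2/4$. By (H1) and (H2), there is $\rho_L<1/2$ such that $g(r)\le0$ and $rK(r)\ge L$ for $0<r\le\rho_L$. Let $9\delta^2<\rho_L$ and $w_L=\Theta(\rho_L)$. By \eqref{f0},
$$0\le f'\le\frac1{2\sqrt L}\quad\text{and}\quad U'\le0\qquad\text{on }(-\infty,w_L].$$
Suppose that $\Omega=B\cap\{w<w_L\}$ is not empty. Note that $w=w_L$ on $\p\Omega$. Define
$$f_*=\min_{\overline\Omega}f(w),\qquad H(s)=\int_s^{w_L}f^{-2},\qquad k=\frac1{4\sqrt L\,f_*}.$$
By \eqref{HM}, in $\Omega$ we have
\begin{align*}
\dv\Big(\rho\n\big(H(w)+k\Phi^2\big)\Big)&=-\D w+2kf^2|\n\Phi|^2\\
&\ge\Big(2kf^2-\frac f{2\sqrt L}\Big)|\n\Phi|^2\ge0.
\end{align*}
The maximum principle gives $H(w)\le kA^2=\sqrt L/f_*$ in $\Omega$. On the other hand, at a point where $f(w)=f_*$,
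$$H(w)\ge2\sqrt L\int_w^{w_L}\frac{f'}{f^2}=2\sqrt L\Big(\frac1{f_*}-\frac1{\sqrt{\rho_L}}\Big).$$
Therefore $f_*\ge\sqrt{\rho_L}/2$, and the theorem holds with $r_*=\rho_L/4$. \qed

\subsection{Proof of Theorem \ref{main1}}
Decrease $\delta_0$ so that $9\delta_0^2<r_*$. For $\delta\le\delta_0$, a solution attaining $m_\delta$ has $w$ with values in $[\Theta(r_*),w_1]$, by Theorem \ref{th:bound}. On this interval $a_0$ coincides with every $a_{\delta'}$, $\delta'\le\delta_0$. So this solution is a traveling wave. It also belongs to the constraint associated with each such $\delta'$, with the same action. Hence $m_\delta$ has a constant value $m$ for $\delta\le\delta_0$.

Now let $(\tilde\rho,\tilde\phi)$ be any traveling wave of speed $c$. Since $\tilde\rho\to1$ at infinity, $\inf\tilde\rho>0$. If $\tilde\rho$ had a maximum larger than $\rho_1$, then \eqref{TW} would give $g(\tilde\rho)\le c^2/2$ at that point, which is false. So $(\Theta(\tilde\rho),\tilde\phi)$ solves \eqref{S} with $a=a_\delta$ for small $\delta$. By \eqref{poh} it lies in $M$, and its action is at least $m$. Our wave is thus a ground state. \qed

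\subsection{Proof of Theorem \ref{main2}}
Let $C_0$ be the norm in $L^6(\R^3;\R^3)$ of the projection $\n\D^{-1}\dv$. Fix a truncation $a$ with $C_0\sup|a-1|\le1/2$. Write $c^2=c_s^2-\e^2$. Below, constants do not depend on $\e$.

We test with the Kadomtsev--Petviashvili scaling used in \cite{JR,CM}. For $\psi\in C_c^\infty(\R^3)$ and $z=(\e x_1,\e^2x_2,\e^2x_3)$, let
$$\rho=1+\e^2\p_1\psi(z),\qquad\phi=c\,\e\,\psi(z),\qquad w=\Theta(\rho).$$
For small $\e$ we have $\rho=a(w)$. A Taylor expansion gives $T\le C\e$ and $W=\e W_0+O(\e^3)$, where
$$W_0=-\int\frac12(\p_1\psi)^2+\frac{c_s^2}2\big((\p_2\psi)^2+(\p_3\psi)^2\big)+\frac\Gamma6(\p_1\psi)^3.$$
Choose $\psi$ with $\Gamma\int(\p_1\psi)^3<0$ and multiply it by a large constant, so that $W_0>0$. Then Theorem \ref{th:min} applies for small $\e$. Lemma \ref{lem:ineq}(a), applied to the test pair, gives $T_*^2\le T^3/(3W)\le C\e^2$.

Let $(w,\phi)$ now be the solution given by Theorem \ref{th:min}, and $\rho=a(w)$. By the Sobolev inequality, $\|w\|_6+\|\rho-1\|_6\le C\sqrt\e$. The first equation in \eqref{S} can be written as
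$$\D\phi=\dv\big((1-\rho)\n\phi+c(\rho-1)e_1\big).$$
By Lemma \ref{lem:reg}, $\n\phi\in L^2\cap L^\infty$. Hence $\|\n\phi\|_6\le\frac12\|\n\phi\|_6+C\sqrt\e$, and so $\|\n\phi\|_6\le C\sqrt\e$. Since $|\D w|\le C(|\n\phi|^2+|\n\phi|+|w|)$, interior elliptic estimates give, for every $x$,
$$|w(x)|\le C\big(\|w\|_{L^6(B_1(x))}+\|\D w\|_{L^3(B_1(x))}\big)\le C\sqrt\e.$$
For small $\e$, the values of $w$ therefore lie in the interval where $a=a_0$. Thus $(\rho,\phi)$ is a traveling wave of speed $c$, and $\|\rho-1\|_\infty\le C\sqrt\e$. \qed

\end{document}
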